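\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[top=3cm,bottom=2.8cm,left=2.5cm,right=2.5cm]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\br}{br}

\newtheorem{thmA}{Theorem}
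\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\begin{document}

\subjclass{22E46, 22E47}
\keywords{local theta lifts, lowest weight modules, nilpotent orbits, associated cycles, isotropy representations}

\title[Associated cycles in all ranges]{Associated cycles of theta lifts of unitary lowest weight modules in all ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the associated cycle and the isotropy character of the local theta lift to $\rO(p,q)$ of every unitary lowest weight module of the metaplectic group of rank $n$, with no condition on $p$, $q$ or $n$. We do the same for each composition factor of the full lift. We then find the exact range in which the associated cycles of these modules commute with theta lifting. We also decide for which lifts the $K$-spectrum is induced from the isotropy representation, as in a conjecture of Vogan.
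\end{abstract}

\maketitle

\section{Introduction}

In this paper we calculate the associated cycles of all theta lifts of unitary lowest weight modules from the real metaplectic groups to the orthogonal groups. Loke, Ma and Tang \cite{LMT1} did this under a stable range hypothesis on an auxiliary dual pair. We remove that hypothesis, and we replace their sufficient conditions for the cycle identity and for the $K$-type formula by necessary and sufficient ones.

\subsection{} \label{S11}
Let $(G,G')=(\rO(p,q),\Sp(2n,\bR))$, where $p,q\geq0$ and $n\geq1$. Let $\fg=\fk\oplus\fp$ and $\fg'=\fk'\oplus\fp'$ be the complexified Cartan decompositions. An irreducible Harish-Chandra module $\rho'$ of the metaplectic cover of $G'$ has a full theta lift $\Theta(\rho')$. This is zero or has a unique irreducible quotient $\theta(\rho')$ \cite{H2}. We put $\theta(\rho')=0$ in the first case. We twist all lifts by the genuine character which makes the maximal compact subgroup of $G$ act geometrically on the Fock space. They are then modules of $G$ itself.

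On the space of pairs of matrices $M_{p,n}\oplus M_{q,n}$ there are moment maps
\[
\phi(w_+,w_-)=w_+w_-^T\in\fp^*,\qquad \psi(w_+,w_-)=(w_+^Tw_+,\,w_-^Tw_-)\in\fp'^*.
\]
The theta lift of an orbit closure $S'\subset\fp'^*$ is $\theta(S')=\phi(\psi^{-1}(S'))$, and one extends this linearly to cycles. The question raised in \cite{LMT1} is how far beyond the stable range one has
\begin{equation}\label{eq:id}
\AC(\Theta(\rho'))=\theta(\AC(\rho'^*)),
\end{equation}
and what replaces this identity when it fails.

In the stable range, \eqref{eq:id} is due to Nishiyama and Zhu \cite{NZ} for unitary lowest weight modules, and to Loke and Ma \cite{LM} in general. Outside that range, Barbasch, Ma, Sun and Zhu \cite{BMSZ} give an upper bound for the associated cycle along regular descents of orbits, and they determine the cycles of special unipotent representations. For unitary lowest weight modules, the composition series of the full lifts were found by Loke \cite{Lo}, and the closest results on cycles are Theorems B, C and D of \cite{LMT1}.

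We now set up enough notation to state our theorems.

\subsection{Associated cycles}
We write $\rO(m)$ and $\GL(m)$ for the complex groups. We set $K=\rO(p)\times\rO(q)$ and identify $\fp^*$ with $\bC^p\otimes\bC^q$. Let $\cO=K\cdot x$ be a nilpotent orbit in $\fp^*$. Suppose that a $(\fg,K)$-module $\pi$ has a good filtration such that $\Gr\pi$ is a $\bC[\overline{\cO}]$-module. The fiber $\chi_x$ of $\Gr\pi$ at $x$ is a representation of the stabilizer $K_x$, called the \emph{isotropy representation}. If it is nonzero, then
\[
\AV(\pi)=\overline{\cO},\qquad \AC(\pi)=(\dim\chi_x)\,[\overline{\cO}].
\]
The restriction of $\chi_x$ to a Levi subgroup of $K_x$ determines the isotropy character, and it does not depend on the filtration \cite{V}.

\subsection{Unitary lowest weight modules}
Let $\Lambda_m$ be the set of partitions whose first two columns have total length at most $m$. For $\lambda\in\Lambda_m$, let $[\lambda]_m$ be the corresponding irreducible $\rO(m)$-module, and let $\ell(\lambda)$ be the number of rows. By \cite{KV}, the Fock model of the compact dual pair of size $m$ decomposes as
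\begin{equation}\label{eq:KV}
\omega_m=\bC[M_{m,n}]=\bigoplus_{\lambda\in\Lambda_m,\ \ell(\lambda)\leq n}[\lambda]_m\otimes L_m(\lambda).
\end{equation}
Here $L_m(\lambda)$ is the irreducible unitary lowest weight module whose lowest $\fk'$-type has highest weight $(\lambda_i+m/2)_{1\leq i\leq n}$. Every irreducible unitary lowest weight module of the metaplectic group has this form \cite{EHW}.

Throughout we fix $t\geq0$ and $\mu\in\Lambda_t$ with $\ell(\mu)\leq n$, and we set
\[
L=L_t(\mu),\qquad r=q+t.
\]
We assume that $p+r$ is even, since otherwise $\Theta(L)=0$.

\subsection{Orbits} \label{S14}
A tensor $x\in\fp^*$ of rank $a$ lies in $U_0\otimes V_0$ for unique $a$-dimensional subspaces $U_0\subset\bC^p$ and $V_0\subset\bC^q$. Let $\cO_{a,d}$ be the set of such $x$ for which $U_0$ is isotropic and the form on $V_0$ has rank $d$. If $d\leq a\leq p/2$ and $2a-d\leq q$, this is a single $K$-orbit by Witt's theorem. Its signed partition is $3_+^d\,2_+^{a-d}2_-^{a-d}\,1_+^{p-2a}1_-^{q-2a+d}$. The group $K_x$ has the Levi subgroup
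\[
M_x=\rO(d)\times\GL(a-d)\times\rO(p-2a)\times\rO(q-2a+d).
\]
Let $\delta$ be the determinant of $M_x$ on $V_0$. For an integer $j$ with $0\leq2j\leq\min(p,r)$, we set
\begin{equation}\label{eq:ad}
a=\min(j,q),\qquad d=\min(j,q,t),\qquad \cO_j=\cO_{a,d}.
\end{equation}

\subsection{} \label{S15}
We distinguish three ranges. In each one we specify certain integers $j$, which we call \emph{indices}. To each index we attach an integer $e\geq0$ and a finite set $T\subset\Lambda_{p-2j}\times\Lambda_{r-2j}$.

\smallskip\noindent
{\bf Range 1:} $\min(p,r)\geq2n$ and $\max(p,r)>2n$. The only index is $j=n$. We set $e=0$ and $T=\{(\emptyset,\emptyset)\}$.

\smallskip\noindent
{\bf Range 2:} $|p-r|=2$ and $n\leq\min(p,r)<2n$. The only index is $j=\min(p,r)-n$. We set $e=0$. We set $T=\{(1^{n-j},\emptyset)\}$ if $p<r$, and $T=\{(\emptyset,1^{n-j})\}$ if $p>r$.

\smallskip\noindent
{\bf Range 3:} $p=r\leq2n$. The indices are the $j$ with $\max(0,p-n-1)\leq j\leq p/2$. We set $e=j+n+1-p$ and $T=\{(\nu,\nu):\nu\in\Lambda_{p-2j},\ \nu_1\leq e\}$.

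\smallskip
Put $b=e+\max(0,\frac{r-p}2)$ and $c=e+\max(0,\frac{p-r}2)$. For $0\leq s\leq j$ we define
\begin{equation}\label{eq:E}
E_{j,s}=\bigoplus_{(\nu,\nu')\in T}\ \bigoplus_{\ell(\alpha)\leq j-s}[(\alpha+b^{j-s},\nu)]_{p-2s}\boxtimes[(\alpha+c^{j-s},\nu')]_{r-2s}.
\end{equation}
Here $\alpha$ runs over partitions, $b^k$ is the $k$-tuple $(b,\ldots,b)$, and the comma denotes concatenation. With $a$ and $d$ as in \eqref{eq:ad}, we have $\rO(d)\times\rO(t-d)\subset\rO(t)$ and $\rO(q-2a+d)\times\rO(t-d)\subset\rO(r-2a)$. We define the $M_x$-module
\begin{equation}\label{eq:chi}
\chi_j=\delta^{(r-p)/2}\otimes\Hom_{\rO(t-d)}([\mu]_t,\,E_{j,a}).
\end{equation}
On the second factor, $\rO(d)$ acts through $[\mu]_t$, the group $\GL(a-d)$ acts trivially, and the other two groups act through $E_{j,a}$. In Range 3 we also put
\[
j_0=\#\{i\geq1:\mu_i-i>n-p\},\qquad j_1=\min\bigl(\lfloor p/2\rfloor,\ q+\#\{i\geq1:\mu_i-i>n-t\}\bigr).
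\]

\subsection{Theta lifts of unitary lowest weight modules}
Our main result is the following.

\begin{thmA}\label{TA}
Outside the three ranges, $\theta(L)=0$. In Ranges 1 and 2 let $j$ be the unique index, and in Range 3 let $j=j_0$.
\begin{enumerate}[\rm(i)]
\item The lift $\theta(L)$ is nonzero if and only if $\chi_j\neq0$. This is always so in Range 3.
\item If $\theta(L)\neq0$, then it has an isotropy representation $\chi_x$ at $x\in\cO_j$ with $\chi_x|_{M_x}\cong\chi_j$, and
\[
\AC(\theta(L))=(\dim\chi_j)\,[\overline{\cO_j}].
\]
\item Suppose that $e\geq1$, $j\leq q$ and $\ell(\mu)+j\leq t$. (The last condition is automatic if $e\geq2$.) Then the multiplicity is a product of two Weyl dimensions:
\[
\dim\chi_j=\dim S_{(\mu_1,\ldots,\mu_j)}\bC^j\cdot\dim\,[(e^q,\mu_{j+1},\mu_{j+2},\ldots)]_{p+q-2j}.
\]
\end{enumerate}
\end{thmA}

Range 1 is the standing hypothesis of \cite{LMT1}, and there (i) and (ii) are their Theorems B and C. Section 4 of that paper indicates how the other cases with $e=0$ reduce to Range 1. The lifts with $e\geq1$ admit no such reduction, and they are left out of both \cite{LMT1} and \cite{LMT2}.

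\subsection{}
In Ranges 1 and 2 we have $\Theta(L)=\theta(L)$. For Range 3 we prove the following.

\begin{thmA}\label{TB}
Suppose $p=q+t\leq2n$. Then $\Theta(L)$ has a unique composition series. Its factors, from the top down, are modules $\pi_j$ for $j_0\leq j\leq j_1$ with the following properties.
\begin{enumerate}[\rm(i)]
\item The isotropy character of $\pi_j$ is $\chi_j$, and $\AC(\pi_j)=(\dim\chi_j)[\overline{\cO_j}]$.
\item We have $\AC(\Theta(L))=m\,[\overline{\cO_{\lfloor p/2\rfloor}}]$. If $q>t$, then $m=\dim[\mu]_t$ for even $p$ and $m=2\dim[\mu]_t$ for odd $p$. If $q\leq t$, then $m$ is the total dimension of the $\rO(t-q)$-constituents $[\lambda]_{t-q}$ of $[\mu]_t$ with $\ell(\lambda)\leq n-q$.
\end{enumerate}
\end{thmA}

The composition series itself goes back to \cite{Lo}; the new statements are (i) and (ii). Theorems \ref{TA} and \ref{TB} are proved in Section \ref{S5}.

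For example, take $(p,q,t,n)=(5,2,3,4)$ and $\mu=(l)$ with $l\geq1$. Then $\AC(\Theta(L))=(2l+1)[\overline{\cO_{2,2}}]$, whereas $\AC(\theta(L))=10\,[\overline{\cO_{1,1}}]$ for every $l$.

\subsection{}
Next we give the exact range of \eqref{eq:id} for these modules.

\begin{thmA}\label{TC}
Fix $p,q,n,t$ with $p+q+t$ even. The identity $\AC(\Theta(L))=\theta(\AC(L^*))$ holds for every $\mu$ if and only if one of the following holds.
\begin{enumerate}[\rm(a)]
\item We are in Range 1 and $q\geq n$.
\item $\{p,q+t\}=\{2n-1,2n+1\}$ and $t<n$.
\item $p=q+t\leq2n$, $t\leq n$, and either $p$ is even or $q\leq t$.
\end{enumerate}
The identity $\AC(\theta(L))=\theta(\AC(L^*))$ holds for every $\mu$ if and only if we have {\rm(a)}, or {\rm(b)}, or {\rm(c)} with $q=0$.
\end{thmA}

The proof is in Section \ref{S6}. The sufficiency of (a) is Theorem B of \cite{LMT1}.

\subsection{}
Finally we consider the $K$-spectrum. The formula
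\begin{equation}\label{eq:K}
\theta(L)|_K\cong\Ind_{K_x}^K\chi_x
\end{equation}
has the shape predicted for unipotent representations by Conjecture 12.1 of \cite{V}.

\begin{thmA}\label{TD}
Suppose $\theta(L)\neq0$. Let $j$ be as in Theorem \ref{TA}, and let $\chi_x$ be the isotropy representation constructed in Section \ref{S5}. Then \eqref{eq:K} holds if and only if one of the following holds.
\begin{enumerate}[\rm(a)]
\item $j=0$ or $\min(q,t)<j$.
\item $1\leq q=j\leq t$, $e=0$ and $2\mu_1\leq p-q-t$.
\item $1\leq q=j\leq t$, $\mu_1=\mu_{q+1}=e\geq1$ and $\ell(\mu)<t-q$.
\end{enumerate}
If $1\leq j\leq t$ and $j<q$, then $\theta(L)|_K$ is not induced from any rational $K_x$-module.
\end{thmA}

The proof is in Section \ref{S7}. The sufficiency of (a) in Range 1 is Theorem D of \cite{LMT1}.

\subsection{}
As in \cite{Lo} and \cite{LMT1}, we realize $\Theta(L)$ as an $\rO(t)$-multiplicity space in the full lift of the trivial character to $\rO(p,r)$. The cycles in \cite{LMT1} are computed on the null cone, which in Range 3 is in general not reduced. We instead filter each composition factor by the total length of its unbounded rows. The graded module is then the space of sections of a vector bundle on a smooth variety, and one fiber computation covers all cases. We do not treat non-unitary lowest weight modules or other dual pairs.

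\subsection*{Notation}
For a dominant $\gamma\in\bZ^k$, $S_\gamma$ is the rational Schur functor. The content of the box in row $i$ and column $l$ is $l-i$. For an $\rO(t)$-module $\Pi$ we write $\Pi[\mu]=\Hom_{\rO(t)}([\mu]_t,\Pi)$. Induction is algebraic.

\section{Representations of orthogonal groups}

\subsection{} \label{S21}
We use three classical facts; see for example \cite{GW}.

\smallskip\noindent
(F1) The module $[\lambda]_m\otimes\bC^m$ is the multiplicity free sum of the $[\tau]_m$, where $\tau\in\Lambda_m$ differs from $\lambda$ by one box. Let $\epsilon_{uv}$ be the matrix units and let $F_{uv}=\epsilon_{uv}-\epsilon_{vu}\in\mathfrak{o}(m)$. If $\tau$ is obtained by adding a box, then $-\sum_{u,v}F_{uv}\otimes\epsilon_{uv}$ acts on $[\tau]_m$ by the content of that box.

\smallskip\noindent
(F2) Write $\tau\prec\lambda$ if $\lambda_i\geq\tau_i\geq\lambda_{i+1}$ for all $i$. The restriction of $[\lambda]_m$ to $\rO(m-1)$ is the multiplicity free sum of the $[\tau]_{m-1}$ with $\tau\in\Lambda_{m-1}$ and $\tau\prec\lambda$.

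\smallskip\noindent
(F3) (Borel--Weil.) Let $1\leq j\leq m/2$. Let $I_j(m)$ be the variety of isotropic $j$-planes $U\subset\bC^m$. For a dominant $\gamma\in\bZ^j$ and $\nu\in\Lambda_{m-2j}$, let $\cE(\gamma,\nu)$ be the $\rO(m)$-equivariant bundle with fiber $S_\gamma U^*\otimes[\nu]_{m-2j}$, the second factor being a module for $\rO(U^\perp/U)$. Suppose that $\gamma_j\geq\nu_1$, and that $\gamma_j>0$ if $m=2j$. Then
\[
H^0(I_j(m),\cE(\gamma,\nu))=[(\gamma,\nu)]_m.
\]
Take a cocharacter with weights $1,0,-1$ on $U$, $U^\perp/U$, $\bC^m/U^\perp$. The lowest weight space of $[(\gamma,\nu)]_m$ for this cocharacter maps isomorphically onto the fiber at $U$.

For $m>2j$ and arbitrary $\gamma$, the bundle $\cE(\gamma,\nu)$ has a nonzero section if and only if $\gamma_j\geq\nu^\sharp$. Here $\nu^\sharp=0$ if $\nu=(1^{m-2j})$, and $\nu^\sharp=\nu_1$ otherwise. For $j=0$, we take $I_0(m)$ to be a point and the bundle to be $[\nu]_m$.

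\smallskip
Let $\br_{m,u}(\lambda,\tau)$ denote the multiplicity of $[\tau]_u$ in $[\lambda]_m$.

\begin{lemma}\label{L:br}
Let $\tau\in\Lambda_u$.
\begin{enumerate}[\rm(i)]
\item For $\lambda\in\Lambda_{u+s}$, we have $\br_{u+s,u}(\lambda,\tau)\neq0$ if and only if $\lambda_i\geq\tau_i\geq\lambda_{i+s}$ for all $i$.
\item Let $s\leq u$ and $\nu\in\Lambda_{u-s}$. Let $\gamma\in\bZ^s$ be dominant, with all entries at least $\max(\tau_1,\nu_1)$. Then
\[
\br_{u+s,u}((\gamma,\nu),\tau)=\dim S_\gamma\bC^s\cdot\br_{u,u-s}(\tau,\nu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), $\br_{u+s,u}(\lambda,\tau)$ counts the chains $\tau=\lambda^0\prec\cdots\prec\lambda^s=\lambda$ with $\lambda^k\in\Lambda_{u+k}$.

(i) The inequalities are clearly necessary. If they hold, put $\lambda^k_i=\max(\tau_i,\lambda_{i+s-k})$. These partitions interlace. Each column of $\lambda^k$ equals that of $\tau$, or is $s-k$ shorter than that of $\lambda$. If the latter holds for one of the first two columns, their total length is at most $(u+s)-(s-k)$. Otherwise it is at most $u$. So $\lambda^k\in\Lambda_{u+k}$.

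(ii) Write $\lambda^k=(\gamma^k,\tau^k)$, where $\gamma^k$ has $k$ entries. The interlacing conditions say that the $\gamma^k$ form a Gelfand--Tsetlin pattern with top row $\gamma$, that $\nu=\tau^s\prec\cdots\prec\tau^0=\tau$, and that $\gamma^k_k\geq\tau^{k-1}_1$. The last condition is automatic by the hypothesis on $\gamma$.

It remains to see that $\lambda^k\in\Lambda_{u+k}$ if and only if $\tau^k\in\Lambda_{u-k}$. The ``if'' part is clear, and so is the converse when $\tau^k$ has at least two columns. When $\tau^k$ has at most one column, we use $\ell(\tau^k)\leq\ell(\nu)+s-k\leq u-k$.
\end{proof}

\section{The full theta lift of the trivial character}

The submodule structures in this section and the next were determined in \cite{Lo} and in the appendix to it by S.~T.~Lee; see also \cite{LL}. We give direct proofs, because we need to know the individual transitions between $K$-types.

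\subsection{}
Let $\fh=\fk_H\oplus\fp_H$ be the complexified Lie algebra of $H=\rO(p,r)$, and let $K_H=\rO(p)\times\rO(r)$. The full lift of the trivial character of $G'$ to $H$ is the space of coinvariants
\[
\Omega=(\omega_p\otimes\omega_r^*)/\fg'(\omega_p\otimes\omega_r^*).
\]
Let $\Sigma$ be the set of pairs $(\lambda,\lambda')\in\Lambda_p\times\Lambda_r$ of partitions with at most $n$ rows such that $\lambda_i+p/2=\lambda'_i+r/2$ for $i\leq n$. Each member of such a pair determines the other. By \eqref{eq:KV} and Schur's lemma,
\begin{equation}\label{eq:Omega}
\Omega=\bigoplus_{(\lambda,\lambda')\in\Sigma}\Omega_\lambda,\qquad\Omega_\lambda\cong[\lambda]_p\boxtimes[\lambda']_r.
\end{equation}
For an index $j$, let $\Sigma_j$ be the set of pairs $((\alpha+b^j,\nu),(\alpha+c^j,\nu'))$ with $\ell(\alpha)\leq j$ and $(\nu,\nu')\in T$.

\begin{lemma}\label{L:Sigma}
Outside the three ranges, $\Sigma$ is empty. In each range, $\Sigma$ is the disjoint union of the $\Sigma_j$. In Range 3, the pair $(\lambda,\lambda)\in\Sigma$ lies in $\Sigma_j$ for $j=\#\{i\geq1:\lambda_i-i>n-p\}$.
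\end{lemma}

\begin{proof}
Suppose $p<r$. Then $\lambda$ is obtained from $\lambda'$ by adjoining $(r-p)/2$ columns of length $n$, and the only condition is $\lambda\in\Lambda_p$. This is no restriction if $p\geq2n$. If $p<2n$, it says that $r=p+2$ and $\ell(\lambda')\leq p-n$. The case $p>r$ is symmetric, and the case $p=r>2n$ is clear.

Suppose $p=r\leq2n$. The number in the lemma equals $j$ exactly when $\lambda_j\geq e\geq\lambda_{j+1}$, where $e=j+n+1-p$ and $\lambda_0=\infty$. Thus $e\geq0$ and $\lambda=(\alpha+e^j,\nu)$ with $\nu_1\leq e$. There are three cases.
\begin{itemize}
\item If $e=0$, then $\nu=\emptyset$ and $2j\leq p-2$. Every $\alpha$ is allowed.
\item If $e=1$, then $j=p-n\leq p/2$ and $\nu$ has at most one column. The condition $\ell(\lambda)\leq n$ says that $\nu\in\Lambda_{p-2j}$, and this implies $\lambda\in\Lambda_p$.
\item If $e\geq2$, the condition $\lambda\in\Lambda_p$ says that $2j\leq p$ and $\nu\in\Lambda_{p-2j}$. This implies $\ell(\lambda)\leq p-j<n$. \qedhere
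\end{itemize}
\end{proof}

We record two consequences of the definitions in Section \ref{S15}:
\begin{gather}
p=2j\ \Rightarrow\ b\geq1,\qquad r=2j\ \Rightarrow\ c\geq1; \label{eq:obs1}\\
e=0\ \Rightarrow\ (p>2j\text{ and }b=0)\ \text{ or }\ (r>2j\text{ and }c=0). \label{eq:obs2}
\end{gather}

\subsection{}
By (F1), $\fp_H$ maps $\Omega_\lambda$ into the sum of those $\Omega_\tau$ for which $\tau$ differs from $\lambda$ by one box.

\begin{prop}\label{P:trans}
Let $(\lambda,\lambda')$ and $(\tau,\tau')$ lie in $\Sigma$, where $\tau$ is obtained from $\lambda$ by adding a box of content $\kappa$.
\begin{enumerate}[\rm(i)]
\item The component $\fp_H\otimes\Omega_\lambda\to\Omega_\tau$ of the action is nonzero.
\item The component $\fp_H\otimes\Omega_\tau\to\Omega_\lambda$ is zero if and only if $\kappa=n+1-(p+r)/2$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $A_m$ be the quotient of $\bC[M_{m,n}]$ by the ideal generated by the $\rO(m)$-invariant quadrics. It is isomorphic to the space of harmonics $\bigoplus[\lambda]_m\otimes S_\lambda\bC^n$, with $\lambda$ as in \eqref{eq:KV} \cite{KV}. Filter $\omega_p\otimes\omega_r^*$, and hence $\Omega$, by polynomial degree. The symbols of $\fp'$ span the invariant quadrics on $M_{p,n}$ and on $M_{r,n}$. So the graded module of $\Omega$ is a quotient of
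\[
\bigl(A_p\otimes A_r\otimes{\det}^{(p-r)/2}\bigr)^{\GL(n)},
\]
where $\GL(n)$ acts contragrediently on $A_r$. By \eqref{eq:Omega} the two spaces have the same $K_H$-types, so they are equal. The space $\fp_H$ acts through the invariants of bidegree $(1,1)$.

In $\bC[M_{p,n}]$, the product of the $\lambda$-component with the linear forms contains the $\tau$-component \cite{DEP}. Hence the component
\[
([\lambda]_p\otimes S_\lambda\bC^n)\otimes(\bC^p\otimes\bC^n)\to[\tau]_p\otimes S_\tau\bC^n
\]
of the product in $A_p$ is nonzero. By multiplicity one it is $u\otimes v$, where $u$ is a nonzero $\rO(p)$-map and $v$ is the Pieri projection. In $A_r$ we get $u'\otimes v'$ in the same way. After the twist by the determinant, $v'$ is the Pieri projection for the dual modules. The map $v\otimes v'$ sends the identity tensor of $S_\lambda\bC^n\otimes\bC^n$ to a nonzero multiple of the identity tensor of $S_\tau\bC^n$. So the component in (i) is a nonzero multiple of $u\otimes u'$.

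(ii) Let $C=-\sum_{u,v\leq p+r}F_{uv}\otimes\epsilon_{uv}$ act on $\Omega\otimes(\bC^p\oplus\bC^r)$. It commutes with $K_H$. In Appendix \ref{AA} we check that
\begin{equation}\label{eq:quad}
(C+n)\bigl(C+\tfrac{p+r}2-n-1\bigr)=0.
\end{equation}
By (F1), the $K_H$-type $[\tau]_p\boxtimes[\lambda']_r$ occurs exactly twice in this space: once in $\Omega_\lambda\otimes\bC^p$ and once in $\Omega_\tau\otimes\bC^r$. On its multiplicity space, $C$ has a matrix $\left(\begin{smallmatrix}\kappa&y\\z&*\end{smallmatrix}\right)$. This $K_H$-type is the only one common to $\Omega_\lambda\otimes\bC^p$ and $\Omega_\tau\otimes\bC^r$. Hence $z\neq0$ by (i), and $y=0$ if and only if the component in (ii) vanishes. The upper left entry of \eqref{eq:quad} gives
\[
yz=-(\kappa+n)\bigl(\kappa+\tfrac{p+r}2-n-1\bigr).
\]
Finally $\kappa+n>0$, because the box lies in one of the first $n$ rows.
\end{proof}

Let $\Omega^{(j)}$ be the sum of the $\Omega_\lambda$ over $\bigcup_{k\geq j}\Sigma_k$, and let $R_j=\Omega^{(j)}/\Omega^{(j+1)}$.

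\begin{cor}\label{C:sub}
The nonzero $(\fh,K_H)$-submodules of $\Omega$ are the $\Omega^{(j)}$, where $j$ is an index.
\end{cor}

\begin{proof}
Each $\Sigma_j$ is connected under adding and removing single boxes. In Ranges 1 and 2 we have $\kappa\geq1-j$ and $(p+r)/2>n+j$. So no transition vanishes and $\Omega$ is irreducible. In Range 3, Lemma \ref{L:Sigma} shows that the vanishing transitions are exactly those which lower the index. If $j+1$ is also an index, removing the corner of the rectangle $((e+1)^{j+1})$ leads from $\Sigma_{j+1}$ to $\Sigma_j$. So there is a nonzero transition from $\Sigma_j$ to $\Sigma_{j+1}$.
\end{proof}

\section{Full theta lifts of unitary lowest weight modules}

\subsection{}
The module $\Theta(L)$ is the space of $\fg'$-coinvariants of $\omega_p\otimes\omega_q^*\otimes L^*$; see Section 2 of \cite{LMT1}. Since $\omega_r^*=\omega_q^*\otimes\omega_t^*$, formula \eqref{eq:KV} gives the see-saw identity
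\begin{equation}\label{eq:seesaw}
\Theta(L)=\Omega[\mu].
\end{equation}
We set $\pi_j=R_j[\mu]$. The first step in the next proof is a known principle for see-saw pairs; see \cite{Ma}. The second is due to Lepowsky and McCollum \cite{LMc}.

\begin{lemma}\label{L:res}
Every nonzero $(\fg,K)$-submodule of $\Theta(L)$ has the form $\Omega^{(j)}[\mu]$. In particular, each $\pi_j$ is zero or irreducible.
\end{lemma}

\begin{proof}
If $q=0$, then $\Omega[\mu]$ is zero or a single $\rO(p)$-type. If $t=0$, this is Corollary \ref{C:sub}. So we assume $q,t\geq1$.

First we show that $\cU(\fh)^{\rO(t)}$ acts on $\Omega$ through $\cU(\fg)$. Let $\cW_1$ and $\cW_2$ be the Weyl algebras of $\bC^{p+q}\otimes\bC^{2n}$ and $\bC^t\otimes\bC^{2n}$. By classical invariant theory \cite{H1}, $\cW_1^{\fg'}$ is the image of $\cU(\fg)$ and $\cW_2^{\rO(t)}$ is the image of $\cU(\fg')$. Put $\cA=\cW_1\otimes\cW_2^{\rO(t)}$. An element $Y\in\fg'$ maps to $Y_1\otimes1+1\otimes Y_2$, and
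\[
w\otimes Y_2u=Y\cdot(w\otimes u)-Y_1w\otimes u.
\]
Induction on the degree gives $\cA=\cW_1+\fg'\cA$. The adjoint action of $\fg'$ is semisimple, so $\cA^{\fg'}\subset\cW_1^{\fg'}+\fg'\cA$. Now $\cU(\fh)^{\rO(t)}$ maps into $\cA^{\fg'}$, and $\fg'\cA$ maps the Fock space into the kernel of the projection to $\Omega$. This proves the claim.

Let $\Pi\subset\Omega[\mu]$ be a nonzero submodule, and let $\mu_0\subset[\mu]_t$ be an irreducible $\SO(t)$-submodule. By restriction we view $\Omega[\mu]$ inside $\Hom_{\SO(t)}(\mu_0,\Omega)$. Let $\Omega'$ be the $\fh$-submodule generated by $\Pi(\mu_0)$. It is $K$-stable. As $q\geq1$, the group $K$ meets every component of $K_H$. Hence $\Omega'=\Omega^{(j)}$ for some $j$. We have
\[
\Hom_{\SO(t)}(\mu_0,\Omega')=\cU(\fh)^{\SO(t)}\,\Pi.
\]
To see this, compress $u\in\cU(\fh)$ to the $\mu_0$-isotypic component. Only finitely many $\SO(t)$-types are involved, so the projection is realized by an element of $\cU(\mathfrak{o}(t))$. The matrix entries of the compression, for a basis of $\mu_0$, are then obtained by multiplying by elements of $\cU(\mathfrak{o}(t))$ and averaging over $\SO(t)$.

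Write $\cU(\fh)^{\SO(t)}=\cU(\fh)^{\rO(t)}\oplus\cU(\fh)^{\det}$. The first summand preserves $\Pi$. If $\mu_0=[\mu]_t$, the second summand maps $\Omega[\mu]$ into the complementary space $\Hom_{\rO(t)}([\mu]_t\otimes\det,\Omega)$. If $\mu_0\neq[\mu]_t$, then $\ell(\mu)=t/2$, and the Pfaffian of $\mathfrak{o}(t)$ acts on $\mu_0$ by a nonzero scalar. Multiplication by the Pfaffian maps $\cU(\fh)^{\det}$ into $\cU(\fh)^{\rO(t)}$, so the second summand also preserves $\Pi$. In both cases $\Omega'[\mu]=\Pi$.
\end{proof}

\begin{lemma}\label{L:occ}
In Range 3, $j_0$ is an index and $j_0\leq j_1$. We have $\pi_j\neq0$ if and only if $j_0\leq j\leq j_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:br}(i), $\pi_j\neq0$ if and only if some $(\lambda,\lambda)\in\Sigma_j$ satisfies $\lambda_i\geq\mu_i\geq\lambda_{i+q}$ for all $i$. The choice $\lambda=\mu$ shows that $\pi_{j_0}\neq0$. In general the inequalities force $j\geq j_0$. They also force $j\leq q$ or $\mu_{j-q}\geq e$, and for an index $j$ this says that $j\leq j_1$.

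Conversely, suppose $j_0\leq j\leq j_1$. Let $\lambda$ be the union of the diagrams $\mu$ and $(e^j)$. It satisfies the inequalities, it has at most $n$ rows, and $\lambda_j\geq e\geq\lambda_{j+1}$. If $\ell(\lambda)\leq j$, its first two columns have total length at most $2j\leq p$. Otherwise its first column is that of $\mu$, and the total is at most $t+q=p$. So $(\lambda,\lambda)\in\Sigma_j$.
\end{proof}

\section{Associated cycles of the composition factors} \label{S5}

\subsection{}
For $0\leq2j\leq\min(p,r)$, consider the smooth variety
\[
X_j=X_j(p,r)=\{(U,U',\xi):U\in I_j(p),\ U'\in I_j(r),\ \xi\in U\otimes U'\}.
\]
It maps to $\fp_H^*=\bC^p\otimes\bC^r$ by $\xi$. Let $f\colon X_j\to\fp^*$ be the composite with the projection induced by $\bC^r=\bC^q\oplus\bC^t$.

Now let $j$ be an index. For $(\nu,\nu')\in T$, let $\cV_{\nu,\nu'}$ be the pullback to $X_j$ of $\cE(b^j,\nu)\boxtimes\cE(c^j,\nu')$. Let $\cV$ be the direct sum of these bundles. We filter $R_j$ by giving the $K_H$-type
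\[
E_\alpha=[(\alpha+b^j,\nu)]_p\boxtimes[(\alpha+c^j,\nu')]_r
\]
the degree $|\alpha|$. The steps of this filtration are finite dimensional, and $\fp_H$ raises the degree by at most one. In Range 1 it is the degree filtration of \cite{LMT1}.

\begin{prop}\label{P:gr}
As $(\cS(\fp_H),K_H)$-modules, $\Gr R_j\cong H^0(X_j,\cV)$. This module is generated in degree zero.
\end{prop}

\begin{proof}
We may assume $j\geq1$. On $\Gr R_j$, only the transitions which add a box to $\alpha$ survive. So $\Gr R_j$ is a direct sum of submodules indexed by $T$. Fix $(\nu,\nu')$, and let $D=\bigoplus_\alpha E_\alpha$ be the corresponding summand. By Proposition \ref{P:trans}(i), it is a quotient of $\cS(\fp_H)\otimes E_\emptyset$.

Grade $D'=H^0(X_j,\cV_{\nu,\nu'})$ by the degree in $\xi$. By the Cauchy formula, (F3) and \eqref{eq:obs1}, we have $D'_k=\bigoplus_{|\alpha|=k}E_\alpha$. Restriction to the fiber over a point $(U,U')$ maps $D'_k$ to
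\[
Z_k=\cS^k(U^*\otimes U'^*)\otimes Z_0=\bigoplus_{|\alpha|=k}Z_\alpha.
\]
Here $Z_\alpha$ is the fiber of $\cE(\alpha+b^j,\nu)\boxtimes\cE(\alpha+c^j,\nu')$, and $E_\alpha$ maps onto $Z_\alpha$. The composite $\cS^k(\fp_H)\otimes E_\emptyset\to D'_k\to Z_k$ is onto. Hence the image of the first map contains every $E_\alpha$, and $D'$ is also a quotient of $\cS(\fp_H)\otimes E_\emptyset$.

The two quotients coincide if $E_\alpha$ occurs only once in $\cS^k(\fp_H)\otimes E_\emptyset$ for $k=|\alpha|$. Take the product of the cocharacters in (F3) for $U$ and $U'$. The lowest weight space of $\cS^k(\fp_H)\otimes E_\emptyset$ is $Z_k$. Each copy of $E_\alpha$ contributes a copy of $Z_\alpha$ to it. But the $Z_\alpha$ are pairwise inequivalent irreducible modules for the centralizer of the cocharacter. So there is only one copy.
\end{proof}

\subsection{}
Let $a$ and $d$ be as in \eqref{eq:ad}, and fix $x\in\cO_j$. Let $X^\flat=X_{j-a}(p-2a,r-2a)$; this is a point if $j\leq q$. If $j$ is an index, let $\cV^\flat$ be the bundle on $X^\flat$ defined by the same $b$, $c$ and $T$. The Cauchy formula, (F3) and \eqref{eq:obs1} give $H^0(X^\flat,\cV^\flat)=E_{j,a}$. The following geometric lemma is proved in Appendix \ref{AB1}.

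\begin{lemma}\label{L:geo}
Let $0\leq2j\leq\min(p,r)$.
\begin{enumerate}[\rm(i)]
\item The set $X_j^\circ=f^{-1}(\cO_j)$ is open and dense in $X_j$.
\item Embed $M_x\times\rO(t-d)$ in $M_x\times\rO(t)$, with $\rO(d)$ mapping to both factors. Then
\[
f^{-1}(x)\cong(M_x\times\rO(t))\times^{M_x\times\rO(t-d)}X^\flat,
\]
where $\rO(d)\times\GL(a-d)$ acts trivially on $X^\flat$.
\item If $j$ is an index, then $\cV|_{X^\flat}\cong\delta^{(r-p)/2}\otimes\cV^\flat$.
\end{enumerate}
\end{lemma}

Since $f(X_j)\subset f(X_k)$ for $j\leq k$, part (i) also shows that $\cO_j\subset\overline{\cO_k}$.

\begin{prop}\label{P:iso}
Let $j$ be an index. The induced filtration on $\pi_j$ is good, and $B=\Gr\pi_j$ is a $\bC[\overline{\cO_j}]$-module. Its fiber $\chi_x$ satisfies $\chi_x|_{M_x}\cong\chi_j$. Restriction of sections gives an injection
\begin{equation}\label{eq:inj}
B=H^0(X_j,\cV)[\mu]\hookrightarrow H^0(X_j^\circ,\cV)[\mu]=\Ind_{K_x}^K\chi_x.
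\end{equation}
In particular, $\pi_j\neq0$ if and only if $\chi_j\neq0$.
\end{prop}

\begin{proof}
The first equality in \eqref{eq:inj} follows from Proposition \ref{P:gr}. Write $\xi=(\xi_1,\xi_2)\in M_{p,q}\oplus M_{p,t}$. By Hilbert's theorem, $B$ is finitely generated over $\cS(\fp_H)^{\rO(t)}$. This algebra is generated by the entries of $\xi_1$ and of $\xi_2\xi_2^T$. On $X_j$ we have $\xi_2\xi_2^T=-\xi_1\xi_1^T$, because $U'$ is isotropic. So $B$ is finitely generated over $\cS(\fp)$, and the filtration is good.

By Lemma \ref{L:geo}(i), the ideal of $\overline{\cO_j}$ annihilates $B$ and the restriction map is injective. Since $X_j^\circ=K\times^{K_x}f^{-1}(x)$, the sheaf of $B$ on $\cO_j$ is the equivariant bundle with fiber
\[
\chi_x=H^0(f^{-1}(x),\cV)[\mu].
\]
This gives the second equality in \eqref{eq:inj}. By Lemma \ref{L:geo}(ii) and (iii),
\[
H^0(f^{-1}(x),\cV)=\Ind_{M_x\times\rO(t-d)}^{M_x\times\rO(t)}\bigl(\delta^{(r-p)/2}\otimes E_{j,a}\bigr).
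\]
Frobenius reciprocity now gives \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Outside the three ranges, $\Omega=0$ by Lemma \ref{L:Sigma}. Inside them, $\theta(L)=\pi_j$ by \eqref{eq:seesaw} and Lemmas \ref{L:res} and \ref{L:occ}. So (i) and (ii) follow from Proposition \ref{P:iso}.

In (iii) we are in Range 3 and $a=d=j$. Write $\mu=(\gamma,\bar\mu)$, where $\gamma$ has $j$ entries. These entries are at least $e$, and $\bar\mu_1\leq e$. If $e\geq2$, the second column of $\mu$ has length at least $j$, so $\ell(\mu)+j\leq t$ and $\bar\mu\in\Lambda_{t-2j}$. If $e=1$, then $\bar\mu\in\Lambda_{t-2j}$ by hypothesis. Let $\nu$ run over $\Lambda_{p-2j}$ and $\tau$ over $\Lambda_{t-j}$, with $\nu_1,\tau_1\leq e$. Two applications of Lemma \ref{L:br}(ii) give
\begin{align*}
\dim\chi_j&=\sum_{\nu,\tau}\dim[\nu]_{p-2j}\cdot\br_{p-2j,t-j}(\nu,\tau)\cdot\br_{t,t-j}(\mu,\tau)\\
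&=\dim S_\gamma\bC^j\cdot\sum_\nu\dim[\nu]_{p-2j}\cdot\br_{p-2j,t-2j}(\nu,\bar\mu)\\
&=\dim S_\gamma\bC^j\cdot\sum_\nu\dim[\nu]_{p-2j}\cdot\br_{p+q-2j,p-2j}((e^q,\bar\mu),\nu).
\end{align*}
Every $\rO(p-2j)$-constituent of $[(e^q,\bar\mu)]_{p+q-2j}$ has first row at most $e$. So the last sum is the dimension of this module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Everything except (ii) follows from Lemmas \ref{L:res} and \ref{L:occ} and Proposition \ref{P:iso}. The orbits $\cO_j$ increase with $j$, and $j_1\geq\min(q,\lfloor p/2\rfloor)$. So the largest orbit which occurs is $\cO_{\lfloor p/2\rfloor}$, and $m$ is the sum of $\dim\chi_j$ over all indices $j\geq\min(q,\lfloor p/2\rfloor)$.

If $q>t$, the only such index is $j=\lfloor p/2\rfloor$. Then $a=j$, $d=t$ and $e\geq1$. So $E_{j,a}$ has dimension $1$ for even $p$ and $2$ for odd $p$.

If $q\leq t$, then $a=d=q$ for all $j\geq q$. Replacing $(p,n,j)$ by $(p-2q,n-q,j-q)$ does not change $e$ or $T$. By Lemma \ref{L:Sigma} for the smaller parameters, which is trivial if $n=q$,
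\[
\bigoplus_{j\geq q}E_{j,q}=\bigoplus_{\lambda\in\Lambda_{t-q},\ \ell(\lambda)\leq n-q}[\lambda]_{t-q}\boxtimes[\lambda]_{t-q}.
\]
In both cases \eqref{eq:chi} gives the stated value of $m$.
\end{proof}

\section{The range of the cycle identity} \label{S6}

\subsection{}
By \cite{NOT} and \cite{Ya}, $\AV(L^*)$ consists of the pairs $(0,S)$ with $S$ symmetric of rank at most $t$. Its multiplicity is
\[
m^*=\dim[\mu]_t\quad\text{if }t\leq n,\qquad m^*=\dim[\mu]_t^{\rO(t-n)}\quad\text{if }t>n.
\]
In particular, $m^*=1$ for $\mu=\emptyset$ and $m^*=\min(t,n)$ for $\mu=(1)$.

A pair $(w_+,w_-)$ lies in $\psi^{-1}(\AV(L^*))$ if and only if $w_+$ has isotropic column space and $w_-$ extends to a matrix $\tilde w_-\in M_{r,n}$ with isotropic column space. The products $w_+\tilde w_-^T$ fill out the image of $X_{j^*}$ in $\fp_H^*$, where
\[
j^*=\min(n,\lfloor p/2\rfloor,\lfloor r/2\rfloor).
\]
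So $\theta(\AV(L^*))=f(X_{j^*})$. This set is closed, because $\phi$ is a $\GL(n)$-quotient map onto its closed image. By Lemma \ref{L:geo}(i),
\[
\theta(\AC(L^*))=m^*\,[\overline{\cO_{j^*}}].
\]

\subsection{Proof of Theorem \ref{TC}}
Both identities fail outside the three ranges. We write $m$ for the multiplicity of the lift under consideration.

\smallskip\noindent
{\it Ranges 1 and 2.} Here $\Theta(L)=\theta(L)$. In cases (a) and (b) we have $j=j^*=a$ and $d=\min(t,n)$. The module $E_{j,a}$ is trivial in (a). In (b) it is one dimensional and $d=t$. So $m=m^*$.

Conversely, suppose that the identity holds for all $\mu$. Assume first that $q<j$, so that $t>j$ and $a=d=q$.
\begin{itemize}
\item If $p>r$, then $\mu=\emptyset$ gives $m=0$.
\item If $p<r$, then $\mu=\emptyset$ gives $m=\dim[(b^{n-q})]_{p-2q}$. This exceeds $1$, because $0<n-q<p-2q$.
\item If $p=r$, then $j=n$, and $\mu=(1)$ gives $m=q+(p-2q)=t>n$.
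\end{itemize}
Each case is a contradiction. So $q\geq j$, and in Range 1 this is (a).

In Range 2, $E_{j,a}$ is now one dimensional. If $t>j$, the case $\mu=\emptyset$ forces $\rO(t-j)$ to act trivially on it. Then $\mu=(1)$ gives $m=j<\min(t,n)$, a contradiction. So $t\leq j<n$ and $q=r-t\geq n$. Equality of the orbits now forces $j=j^*$, that is, $\min(p,r)=2n-1$. This is (b).

\smallskip\noindent
{\it Range 3, the full lift.} We use Theorem \ref{TB}(ii). The orbits always agree. If $t>n$, then $q<n$, and $\mu=(1)$ gives $m=t\neq m^*$. If $t\leq n$, then $m=\dim[\mu]_t=m^*$, except that $m=2m^*$ when $q>t$ and $p$ is odd. This gives (c).

\smallskip\noindent
{\it Range 3, the irreducible lift.} If $q=0$, then $\theta(L)=\Theta(L)$. We show that the identity fails for some $\mu$ when $q\geq1$.

If $t>n$, take $\mu=(1)$. Then $j=p-n-1\geq q$ and $e=0$. We get $m=q$ if $j=q$, and $m=t$ if $j>q$. Neither equals $n$, since $q<n<t$.

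If $t\leq n$, take $\mu=\emptyset$. Then $j=\max(0,p-n-1)<q$, so the orbits agree only if $j=\lfloor p/2\rfloor$. As $p-n-1<\lfloor p/2\rfloor$, this forces $j=0$ and $p=q=1$. In that case $m=2\neq m^*$. \qed

\section{$K$-spectra} \label{S7}

\subsection{}
Let $\theta(L)=\pi_j\neq0$. Since $\pi_j$ has finite $K$-multiplicities, \eqref{eq:K} holds if and only if \eqref{eq:inj} is onto.

For an open set $I'\subset I_j(r)$, let $X^\times(I')\subset X_j$ be the open set where $U'\in I'$ and $\xi$ has rank $j$. By the Peter--Weyl theorem for $\GL(j)$,
\begin{equation}\label{eq:PW}
H^0(X^\times(I'),\cV)=\bigoplus_{(\nu,\nu')\in T}\bigoplus_\alpha H^0(I_j(p),\cE(\alpha+b^j,\nu))\otimes H^0(I',\cE(\alpha+c^j,\nu')).
\end{equation}
Here $\alpha$ runs over all dominant elements of $\bZ^j$. We also need the next lemma, which is proved in Appendix \ref{AB2}.

\begin{lemma}\label{L:codim}
Let $\bC^s\subset\bC^r$ be a nondegenerate subspace with $s<j$. The set of $U'\in I_j(r)$ which do not project onto $\bC^s$ has codimension at least $2$.
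\end{lemma}

\subsection{Proof of Theorem \ref{TD}}
If $j=0$, then $X_j$ is a point and \eqref{eq:inj} is onto. For $j\geq1$ there are four cases.

\smallskip\noindent
{\it The case $q<j$.} The complement of $X_j^\circ$ is the locus where $f$ has rank less than $q$. If $U'$ projects onto $\bC^q$, then $U\otimes U'\to U\otimes\bC^q$ is onto, and this locus has codimension at least $j-q+1\geq2$ in $U\otimes U'$. By Lemma \ref{L:codim}, the complement has codimension at least $2$ in $X_j$. As $X_j$ is smooth, \eqref{eq:inj} is onto.

\smallskip\noindent
{\it The case $t<j$.} Here $q>j$. Also $e=0$, for otherwise $\mu_j\geq e\geq1$ and $j\leq\ell(\mu)\leq t$. Let $I'$ be the set of $U'$ which project onto $\bC^t$. For such $U'$, the space $U'\cap\bC^t$ is orthogonal to $\bC^t$, so it is zero. Thus $U'$ projects isomorphically onto a subspace of $\bC^q$ on which the form has rank $t$. Hence $X^\times(I')\subset X_j^\circ$.

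By Lemma \ref{L:codim}, we may replace $I'$ by $I_j(r)$ on the right of \eqref{eq:PW}. By \eqref{eq:obs2} and (F3), the terms with $\alpha_j<0$ then vanish. The other terms form $H^0(X_j,\cV)$. So \eqref{eq:inj} is onto.

\smallskip\noindent
{\it The case $j\leq t$ and $j<q$.} Here $a=d=j$ and $M_x=\rO(j)\times\rO(p-2j)\times\rO(q-j)$. The unipotent radical of $K_x$ is that of the stabilizer of $U_0$ in $\rO(p)$. A nonzero rational $K_x$-module $\chi$ contains an irreducible submodule $\sigma_1\boxtimes[\nu]_{p-2j}\boxtimes\sigma_2$. Put $\lambda=(k^j,\nu)$ with $k>\nu_1$. By (F3), $[\lambda]_p$ maps onto $(\det U_0^*)^k\otimes[\nu]_{p-2j}$. Therefore
\[
\Hom_{\rO(p)}\bigl([\lambda]_p,\Ind_{K_x}^K\chi\bigr)\supset\Ind_{\rO(j)\times\rO(q-j)}^{\rO(q)}\bigl((\sigma_1\otimes{\det}^k)\boxtimes\sigma_2\bigr).
\]
The right side is infinite dimensional, since the homogeneous space is affine of positive dimension. But $\theta(L)$ has finite $\rO(p)$-multiplicities by \eqref{eq:Omega}. So $\theta(L)|_K\not\cong\Ind_{K_x}^K\chi$.

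\smallskip\noindent
{\it The case $q=j\leq t$.} Now $X_j^\circ=X^\times(I')$, where $I'\cong\rO(t)/\rO(t-q)$ is the set of $U'$ which project isomorphically onto $\bC^q$. By Frobenius reciprocity,
\[
\dim H^0(I',\cE(\alpha+c^q,\nu'))[\mu]=\dim S_\alpha\bC^q\cdot\br_{t,t-q}(\mu,\nu').
\]
Let $T_\mu$ be the set of $(\nu,\nu')\in T$ with $\br_{t,t-q}(\mu,\nu')\neq0$. It is nonempty because $\chi_j\neq0$. The map \eqref{eq:inj} respects the decomposition \eqref{eq:PW}. So it is onto if and only if every $(\nu,\nu')\in T_\mu$ satisfies the following two conditions.
\begin{enumerate}[(1)]
\item $H^0(I_q(p),\cE(\alpha+b^q,\nu))=0$ whenever $\alpha_q<0$.
\item $\br_{r,t}((\alpha+c^q,\nu'),\mu)=\dim S_\alpha\bC^q\cdot\br_{t,t-q}(\mu,\nu')$ whenever $\alpha_q\geq0$.
\end{enumerate}
Condition (2) for $\alpha=0$ implies $\mu_1\leq c$. Conversely, $\mu_1\leq c$ implies (2) by Lemma \ref{L:br}(ii). If $p=2q$, then (1) fails for $\alpha=-b^q$, by \eqref{eq:obs1}. If $p>2q$, then (1) says that $\nu^\sharp=b$, by (F3).

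If $e=0$, then $\nu^\sharp=0$. The conditions become $b=0$ and $\mu_1\leq c$, that is, $2\mu_1\leq p-r$. This is (b).

If $e\geq1$, then $b=c=e$, $\mu_q\geq e$ and $p-2q=t-q$. The conditions say that $\mu_1=e$, and that each constituent $[\nu]_{t-q}$ of $[\mu]_t$ has $\nu_1=e$ and $\nu\neq(1^{t-q})$. By Lemma \ref{L:br}(i), the smallest constituent is $(\mu_{q+1},\mu_{q+2},\ldots)$. So all constituents have $\nu_1=e$ exactly when $\mu_{q+1}=e$. Assume this. If $e=1$, then $(1^{t-q})$ is absent exactly when $\ell(\mu)<t-q$. If $e\geq2$, then it is absent, and $\ell(\mu)<t-q$ because the second column of $\mu$ is longer than $q$. This is (c). \qed

\appendix

\section{The quadratic relation} \label{AA}

We prove \eqref{eq:quad}, which is a characteristic identity in the sense of \cite{G}. Put $m=p+r$. The Weyl algebra $\cW$ of $\bC^m\otimes\bC^{2n}$ has generators $z_{ui}$ and $\partial_{ui}$ for $u\leq m$ and $i\leq n$, with $[\partial_{ui},z_{vl}]=\delta_{uv}\delta_{il}$. The element $F_{uv}-n\delta_{uv}$ maps to
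\[
\Phi_{uv}=\sum_i(z_{ui}\partial_{vi}-\partial_{ui}z_{vi}).
\]
The image of $\fg'$ is spanned by
\[
Q_{il}=\sum_vz_{vi}z_{vl},\qquad D_{il}=\sum_v\partial_{vi}\partial_{vl},\qquad Z_{il}=\sum_vz_{vi}\partial_{vl}+\tfrac m2\delta_{il}.
\]
Multiplying out, we get
\[
\sum_v\Phi_{uv}\Phi_{vw}=\tfrac m2\Phi_{uw}+\sum_{i,l}\bigl(z_{ui}Z_{li}\partial_{wl}-z_{ui}D_{il}z_{wl}-\partial_{ui}Q_{il}\partial_{wl}+\partial_{ui}Z_{il}z_{wl}\bigr).
\]
Modulo the right ideal $\fg'\cW$, the commutation relations give
\begin{align*}
\textstyle\sum_iz_{ui}Z_{li}&\equiv-nz_{ul},&\textstyle\sum_iz_{ui}D_{il}&\equiv-(n+1)\partial_{ul},\\
\textstyle\sum_i\partial_{ui}Q_{il}&\equiv(n+1)z_{ul},&\textstyle\sum_i\partial_{ui}Z_{il}&\equiv n\partial_{ul}.
\end{align*}
Hence the matrix $\Phi$ satisfies $\Phi^2=(\frac m2-2n-1)\Phi$ on $\Omega\otimes\bC^m$. Since $\Phi=-(C+n)$, this is \eqref{eq:quad}. \qed

\section{Geometry}

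\subsection{Proof of Lemma \ref{L:geo}} \label{AB1}
Write $x=\sum_{i=1}^au_i\otimes v_i$, where $v_1,\ldots,v_d$ are orthonormal and $v_{d+1},\ldots,v_a$ span the radical $V_1$ of $V_0$. Choose complements so that $U_0^\perp=U_0\oplus\bC^{p-2a}$ and $V_0^\perp=V_1\oplus\bC^{q-2a+d}$. We take $M_x$ to preserve these complements, the span of $v_1,\ldots,v_d$, and isotropic subspaces dual to $U_0$ and $V_1$ which are orthogonal to them.

Let $(U,U',\xi)\in f^{-1}(x)$. Then $U_0\subset U\subset U_0^\perp$, so $U=U_0\oplus U_1$ with $U_1\in I_{j-a}(p-2a)$. There is a unique expression
\[
\xi=\sum_{i=1}^au_i\otimes(v_i+y_i)+\xi_1,\qquad y_i\in\bC^t,\quad\xi_1\in U_1\otimes(U'\cap\bC^t).
\]
The vectors $v_i+y_i$ span a subspace $U_0'$ of $U'$. As $U'$ is isotropic, $(y_i,y_l)=-(v_i,v_l)$. If $d<a$, then $d=t$, so $y_1,\ldots,y_d$ span $\bC^t$ and $y_i=0$ for $i>d$. Thus in all cases the possible tuples $(y_i)$ form a single orbit $\rO(t)/\rO(t-d)$. Fix one of them, and let $\bC^{t-d}$ be its orthogonal complement. Its stabilizer in $M_x\times\rO(t)$ is the subgroup in (ii), and
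\[
U_0'^\perp=U_0'\oplus\bC^{q-2a+d}\oplus\bC^{t-d}.
\]

If $a=j$, then $U=U_0$, $U'=U_0'$ and $\xi_1=0$. So exactly one point lies over $(y_i)$. If $a<j$, then $a=q$ and $t\geq2j-q>q$, so $d=q$. Now $U_0'$ projects isomorphically onto $\bC^q$. Hence $U'=U_0'\oplus U_1'$ with $U_1'=U'\cap\bC^t\subset\bC^{t-d}$, and $(U_1,U_1',\xi_1)$ is an arbitrary point of $X^\flat$. In both cases the fiber over $(y_i)$ is $X^\flat$. This proves (ii). The scheme theoretic fiber $f^{-1}(x)$ is smooth, because $f$ is an equivariant map from the smooth variety $X_j^\circ$ to an orbit.

On $X^\flat$ we have $U^\perp/U=U_1^\perp/U_1$ and $\det U=\det U_0\otimes\det U_1$, and likewise for $U'$. The tensor $x$ identifies $U_0^*$ with $V_0$, and the projection identifies $U_0'$ with $V_0$. So $\cV$ restricts to $\delta^{b-c}\otimes\cV^\flat$. Since $b-c=(r-p)/2$, this proves (iii).

For (i), take any point of $f(X_j)$. Its first subspace is isotropic and its rank is at most $a$. On $U'$, the pullbacks of the forms of $\bC^q$ and $\bC^t$ are negatives of each other. So the form on its second subspace has rank at most $\min(a,t)=d$. Thus $X_j^\circ$ is the open set where both ranks attain these bounds. It is nonempty by the above description of the fiber. It is stable under $K\times\rO(t)$, which meets every component of $K_H$ and so permutes the components of $X_j$ transitively. Hence it is dense. \qed

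\subsection{Proof of Lemma \ref{L:codim}} \label{AB2}
The space $U'$ fails to project onto $\bC^s$ if and only if it is orthogonal to a line in $\bC^s$. The group $\rO(r)$ has two orbits on lines. For fixed $U'$, the lines in $U'^\perp$ have codimension at least $j$ in the orbit of non-isotropic lines, and at least $j-1$ in the orbit of isotropic lines. By homogeneity, the same bounds hold in $I_j(r)$ for the set of $U'$ orthogonal to a fixed line. The non-isotropic lines of $\bC^s$ form a family of dimension $s-1$, and the isotropic ones form a family of dimension at most $s-2$. So the codimension in question is at least $j-s+1\geq2$. \qed

\begin{thebibliography}{LMT2}

\bibitem[BMSZ]{BMSZ} D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, {\em Special unipotent representations of real classical groups: construction and unitarity.} arXiv:1712.05552.

\bibitem[DEP]{DEP} C. De Concini, D. Eisenbud and C. Procesi, {\em Young diagrams and determinantal varieties.} Invent. Math. 56 (1980), 129--165.

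\bibitem[EHW]{EHW} T. Enright, R. Howe and N. Wallach, {\em A classification of unitary highest weight modules.} Progr. Math. 40, Birkh\"auser (1983), 97--143.

\bibitem[GW]{GW} R. Goodman and N. Wallach, {\em Representations and invariants of the classical groups.} Cambridge University Press (1998).

\bibitem[G]{G} H. S. Green, {\em Characteristic identities for generators of $\GL(n)$, $\rO(n)$ and $\Sp(n)$.} J. Math. Phys. 12 (1971), 2106--2113.

\bibitem[H1]{H1} R. Howe, {\em Remarks on classical invariant theory.} Trans. Amer. Math. Soc. 313 (1989), 539--570.

\bibitem[H2]{H2} R. Howe, {\em Transcending classical invariant theory.} J. Amer. Math. Soc. 2 (1989), 535--552.

\bibitem[KV]{KV} M. Kashiwara and M. Vergne, {\em On the Segal--Shale--Weil representations and harmonic polynomials.} Invent. Math. 44 (1978), 1--47.

\bibitem[LL]{LL} S. T. Lee and H. Y. Loke, {\em Degenerate principal series representations of $\mathrm{U}(p,q)$ and $\mathrm{Spin}_0(p,q)$.} Compositio Math. 132 (2002), 311--348.

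\bibitem[LMc]{LMc} J. Lepowsky and G. W. McCollum, {\em On the determination of irreducible modules by restriction to a subalgebra.} Trans. Amer. Math. Soc. 176 (1973), 45--57.

\bibitem[Lo]{Lo} H. Y. Loke, {\em Howe quotients of unitary characters and unitary lowest weight modules,} with an appendix by S. T. Lee. Represent. Theory 10 (2006), 21--47.

\bibitem[LM]{LM} H. Y. Loke and J.-J. Ma, {\em Invariants and $K$-spectrums of local theta lifts.} Compositio Math. 151 (2015), 179--206.

\bibitem[LMT1]{LMT1} H. Y. Loke, J.-J. Ma and U-L. Tang, {\em Associated cycles of local theta lifts of unitary characters and unitary lowest weight modules.} arXiv:1207.6451.

\bibitem[LMT2]{LMT2} H. Y. Loke, J.-J. Ma and U-L. Tang, {\em Transfers of $K$-types on local theta lifts of characters and unitary lowest weight modules.} arXiv:1207.6454.

\bibitem[Ma]{Ma} J.-J. Ma, {\em Derived functor modules, dual pairs and $U(\fg)^K$-actions.} arXiv:1310.6378.

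\bibitem[NOT]{NOT} K. Nishiyama, H. Ochiai and K. Taniguchi, {\em Bernstein degree and associated cycles of Harish-Chandra modules: Hermitian symmetric case.} Ast\'erisque 273 (2001), 13--80.

\bibitem[NZ]{NZ} K. Nishiyama and C.-B. Zhu, {\em Theta lifting of unitary lowest weight modules and their associated cycles.} Duke Math. J. 125 (2004), 415--465.

\bibitem[V]{V} D. Vogan, {\em Associated varieties and unipotent representations.} Progr. Math. 101, Birkh\"auser (1991), 315--388.

\bibitem[Ya]{Ya} H. Yamashita, {\em Cayley transform and generalized Whittaker models for irreducible highest weight modules.} Ast\'erisque 273 (2001), 81--137.

\end{thebibliography}

\end{document}
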